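\documentclass[aps,prb,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Size Dependence of the Level Spacing of an Electron Droplet in a
Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Area-preserving deformations of the exact ground state are used to bound
the spectrum of a large, smoothly confined droplet of $N$ electrons at
fixed density and magnetic field. The Coulomb interaction and all Landau
levels are included, and the droplet need not be circular. In every spin
sector, the $k$th excitation energy is at most $CN^{-3/5}\ln(k+1)$ for
$1\le k\le\exp(cN^{1/10})$. The gap therefore closes faster than the
$N^{-1/2}$ given by Kohn's theorem, and the average level spacing below
the Kohn energy is at most of order $\exp(-cN^{1/10})$. None of these
excitations changes the total spin. We also show, for any $N$ and
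spin-independent tunneling, that uniform rotations of the total spin $S$
change the product of temperature and conductance peak height by a
fraction of at most $1/4S$. They cannot by themselves explain the level
spacing inferred from transport.
\end{abstract}

\pacs{73.21.La, 73.43.Lp, 73.23.Hk}
\maketitle

Klein {\it et al.}~\cite{klein} obtained the level spacing
$\Delta\epsilon$ of a droplet of about 30 electrons from the temperature
at which its conductance peaks stop falling as $1/T$. Between the two
critical fields of the droplet they found at most $100\,\mu$eV, ten times
less than Hartree-Fock (HF) theory \cite{chamon} gives for charge
excitations. Since this value is near the Zeeman energy, they proposed
that the lowest excitations are those of the total spin. The argument
presumes that excitations at fixed spin are costly. We prove here that in
a large droplet they are not, whatever the ground state (GS) may be. The
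gap at fixed spin falls at least as fast as $N^{-3/5}$, and the number of
low-lying levels grows faster than any power of $N$. We then show that,
for spin-independent tunneling, a uniform spin rotation is almost
invisible in the height of a conductance peak, even at the size studied
in Ref.~\cite{klein}.

The droplet we consider has the Hamiltonian
\begin{equation}
H=\tfrac12K+W,\qquad K=\sum_i\pi_i^2,\qquad
W=\sum_iV(x_i)+\kappa\sum_{i<j}g(x_i-x_j).
\end{equation}
Here $x_i\in\mathbb R^2$, $g(x)=1/|x|$, and the kinetic momenta obey
$[\pi^1,\pi^2]=i$. Lengths are in units of $\ell_B$, energies are in units
of $\hbar\omega_c$, and $\kappa=e^2/\epsilon\ell_B\hbar\omega_c>0$. We work
in one sector of total spin $(S,S_z)$, where the Zeeman energy is a
constant.

The confinement is $V(x)=\kappa R\,v(x/R)$, with $v\ge0$ smooth and
$v\to\infty$ at infinity. We make two assumptions on the classical density
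profile $\rho\ge0$, which is determined by $g*\rho+v\ge c_0$ with equality
on the support of $\rho$. First, $\rho$ is H\"older continuous and
compactly supported. Second, $\rho$ is smooth near some simple closed
curve on which it is constant and positive and has nonzero gradient. The
classical density of the droplet is $\mu(x)=\rho(x/R)$, and $R$ is fixed
by $N=R^2\int\rho$. Thus $N$ grows at fixed density and field.

A parabolic well has this form, with the familiar dome \cite{shikin}
$\rho=\rho_0(1-|x|^2)^{1/2}$, $v=\pi^2\rho_0|x|^2/4$, and
$\omega_0^2=\pi^2\kappa\rho_0/2R$. Its lower center-of-mass (Kohn)
frequency \cite{kohn} is $\omega_-=(\omega_0^2+\frac14)^{1/2}-\frac12$,
which is of order $N^{-1/2}$.

Our main result is the following. {\it There are positive constants $c$,
$C$ and $N_0$, depending only on $\kappa$, $v$ and $\rho$, such that for
$N\ge N_0$ the eigenvalues $E_0\le E_1\le\dots$ of $H$ in any spin sector,
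counted with multiplicity, satisfy}
\begin{equation}
E_k-E_0\le C\,N^{-3/5}\ln(k+1),\qquad 1\le k\le\exp(cN^{1/10}).
\label{main}
\end{equation}
For the parabolic well the constants are uniform when $\kappa$ and
$\rho_0$ range over compact subsets of $(0,\infty)$. The bound therefore
holds, for example, at every field at which the central filling fraction
$2\pi\rho_0$ lies between 2 and 1. The case $k=1$ bounds the gap.
Choosing $\ln k$ to be a small multiple of $N^{1/10}$ shows that any fixed
fraction of $\omega_-$ contains $\exp(c'N^{1/10})$ levels with the spin of
the GS, for some $c'>0$.

The idea is to divide the slope of the dome into $J$ annuli and to deform
each one without changing its area. Because the density varies across an
annulus, its two dipolar deformations are canonically conjugate. One
quantum costs about $1/JR$ in electrostatic energy and $J^4/R^2$ in shear
energy, and the two balance at $J=R^{1/5}$. The proof has four parts: an
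estimate on the GS, the cost of a deformation, the commutation relations,
and a count of states. We write $a\lesssim b$ for $a\le Cb$, let $C$ change
from line to line, and denote by $\langle\cdot\rangle$ the average in a
normalized GS $\Psi_0$ of the sector.

We begin with the estimate on the GS. Let
$D(b)=\iint b(X)b(Y)/|X-Y|$ for a charge distribution $b$ in three
dimensions, with the electrons in the plane $z=0$. If $b$ is planar and is
the divergence of a planar field $a$, then $|\hat b(p)|\le|p||\hat a(p)|$
gives
\begin{equation}
D(b)\le2\pi\|b\|_2\|a\|_2 .\label{div}
\end{equation}
With $\sigma=\sum_i\delta_{x_i}-\mu$, completing the square gives
\begin{equation}
W=E_{\rm cl}+\kappa\sum_i\zeta(x_i)+\kappa F,\qquad
F=\frac12\iint_{x\ne y}g(x-y)\,d\sigma(x)\,d\sigma(y).\label{split}
\end{equation}
Here $E_{\rm cl}=\kappa[NRc_0-D(\mu)/2]=O(R^3)$. The function
$\zeta(x)=R[g*\rho+v-c_0](x/R)$ is nonnegative and vanishes on the
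droplet. It is $O(1)$ within any fixed distance of the droplet, because
$g*\rho$ is continuously differentiable.

To bound $E_0$, tile the plane with squares $Q$ of a fixed size, small
enough that $p_Q=\int_Q\mu\le1$. Place in each square a magnetic translate
$\psi_Q$ of one smooth orbital supported in its interior. Occupy $N$
distinct squares, multiply by a spin function of the required $(S,S_z)$,
and antisymmetrize. There is no exchange term, so the energy is a
quadratic function of the occupations with no diagonal part and with
positive cross coefficients. It is therefore concave under the transfer of
fractional occupation between two squares. Starting from the occupations
$p_Q$, we can make them all 0 or 1 without raising it (this is the device
of Refs.~\cite{lieb}). With $\tau=\sum p_Q|\psi_Q|^2$, it follows that
\begin{equation}
E_0\le CN+E_{\rm cl}+\kappa\int\zeta\tau+\frac\kappa2D(\tau-\mu)
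\le E_{\rm cl}+CN.\label{trial}
\end{equation}
In the last step, $\tau-\mu$ is bounded, occupies $O(N)$ squares, and has
zero mean on each. By the Poincar\'e inequality it is the divergence of a
field with $\|a\|_2^2\lesssim N$, and Eq.~(\ref{div}) applies.

For the opposite bound we smear the charges \cite{onsager}. Let $\chi$ be
a smooth radial probability density in the unit ball of $\mathbb R^3$, and
set $\tilde\sigma=\chi*\sigma$ and $\tilde g=\chi*\chi*g$. By Newton's
theorem $g-\tilde g$ is nonnegative and vanishes beyond distance 2. Since
$\tilde g$ and $\mu$ are bounded,
\begin{equation}
F\ge\tfrac12D(\tilde\sigma)+\sum_{i<j}(g-\tilde g)(x_i-x_j)-CN .
\label{onsager}
\end{equation}
Define $\lambda(r)=r^{-1}(1+r)^{-2}$ and
$\Lambda=\sum_{i\ne j}\lambda(|x_i-x_j|)$. Use square cells so small that
$g-\tilde g\ge g/2$ between points of one cell. The sum of the squared
cell occupations is then $\lesssim N+\sum_{i<j}(g-\tilde g)$. The same
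bound holds for $\Lambda$: close pairs are covered by $g-\tilde g$, and the
others by the Schwarz inequality, because $(1+r)^{-3}$ is summable over
cells. Equations (\ref{split})--(\ref{onsager}), together with $V\ge0$,
now give
\begin{equation}
\langle K+D(\tilde\sigma)+\Lambda\rangle\lesssim N,\qquad
\Big\langle\sum_{i<j}g(x_i-x_j)\Big\rangle\lesssim R^3.\label{apriori}
\end{equation}
Apart from its energy, this is all that we need to know about $\Psi_0$.

We turn to the deformations. For a real, smooth, compactly supported $f$,
let $u=\nabla^\perp f=(-\partial_2f,\partial_1f)$, let $\Phi_t^f$ be the
area-preserving flow of $u$, and write $\{f,h\}=u\cdot\nabla h$. The flow
is generated by the prequantization operator \cite{kostant}
\begin{equation}
P_f=\sum_i\,[f(x_i)+u(x_i)\cdot\pi_i].
\end{equation}
It is symmetric in the electrons and independent of spin, so it preserves
the sector. Direct calculation gives
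\begin{equation}
i[P_f,x_i]=u(x_i),\qquad
i[P_f,\pi_i^a]=-\partial_au^b(x_i)\,\pi_i^b,\qquad
i[P_f,P_h]=P_{\{f,h\}}.\label{algebra}
\end{equation}
The term $f(x_i)$ cancels the Lorentz force in the second relation.
Integrating, we find $e^{itP_f}P_he^{-itP_f}=P_{h\circ\Phi_t^f}$. If $M_t$
is the Jacobian matrix of $\Phi_t=\Phi_t^f$, the energy of
$e^{-itP_f}\Psi_0$ is
\begin{equation}
e_f(t)=\tfrac12\sum_i\big\|(M_t^{T})^{-1}(x_i)\,\pi_i\Psi_0\big\|^2
+\langle W(\Phi_tx_1,\dots,\Phi_tx_N)\rangle .\label{energy}
\end{equation}

The second assumption on $\rho$ provides a ring inside the droplet on
which $\mu$ and an angle $\theta$ are coordinates. On this ring $\mu$
covers a fixed interval, and the $j$th derivatives of $\mu$ and $\theta$
are $O(R^{-j})$. We orient $\theta$ so that $\{\theta,\mu\}>0$. Divide the
interval into $J$ equal parts, and set
\begin{equation}
J=\lfloor R^{1/5}\rfloor,\qquad w=R/J,\qquad
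\xi=J^{1/2}/w^2\le R^{-3/2}.
\end{equation}
Each part defines an annulus of width of order $w$. Let $\varphi_I(\mu)$
be a fixed smooth odd bump, translated and scaled to fit inside the $I$th
part, and normalized by $\pi\int\varphi_I^2\,d\mu=1$. We use the functions
\begin{equation}
f_I^1=\varphi_I(\mu)\cos\theta,\qquad f_I^2=\varphi_I(\mu)\sin\theta,
\qquad h_I=\{f_I^1,f_I^2\}=\varphi_I\varphi_I'\{\mu,\theta\}.
\end{equation}
They satisfy
\begin{equation}
|\nabla^jf_I^a|\lesssim J^{1/2}w^{-j},\qquad
|\nabla^jh_I|\lesssim J^2R^{-2}w^{-j},\qquad
\int\mu h_I\,d^2x=1.\label{modes}
\end{equation}
The last relation follows from
$\int\mu h_I=-2\pi\int\mu\varphi_I\varphi_I'\,d\mu$. It is here that the
density gradient enters.

Let $f=\sum_{I,a}\pm f_I^a$, with arbitrary signs and all $J$ annuli. We
claim that
\begin{equation}
q(f):=e_f''(0)\le C/R.\label{cost}
\end{equation}
By Eq.~(\ref{modes}), the first derivatives of $u$ and of
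$(u\cdot\nabla)u$ are $O(\xi)$ and $O(\xi^2)$, respectively, and their
second derivatives are smaller by a factor $1/w$. The kinetic term in
Eq.~(\ref{energy}) thus contributes $O(\xi^2\langle K\rangle)=O(1/R)$. The
flow does not change $\zeta$, so only $F$ remains.

Put $b_t=\mu\circ\Phi_t-\mu$ and $\sigma_t=\sigma-b_t$. The flow carries
$\sigma_t$ to $\sum_i\delta_{\Phi_tx_i}-\mu$. Dots will denote derivatives
at $t=0$, so that $\dot b=\{f,\mu\}$ and $\ddot b={\rm div}(u\dot b)$.
These are supported on an area $O(R^2)$ and obey
\begin{equation}
|\dot b|\lesssim J^{1/2}R^{-2},\qquad
|\ddot b|\lesssim\xi J^{1/2}R^{-2},\qquad
D(\dot b)\lesssim1/R,\qquad D(\ddot b)\lesssim\xi^2/R.\label{hartree}
\end{equation}
For the third bound, note that the bump is odd, so $\varphi_I$ has a
primitive $\bar\varphi_I=O(J^{-1/2})$ supported in the same annulus. Then
$\{f_I^1,\mu\}={\rm div}(\bar\varphi_I\nabla^\perp\cos\theta)$, and
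likewise for $f_I^2$. Hence $\dot b$ is the divergence of a field of size
$J^{-1/2}/R$, and Eq.~(\ref{div}) applies. The fourth bound follows from
Eq.~(\ref{div}) with $a=u\dot b$ and $|u|\lesssim\xi w$.

Extend $\Phi_t$ to three dimensions by leaving $z$ fixed. Let
$g_t(X,Y)=g(\Phi_tX-\Phi_tY)$, let $\tilde g_t$ be $g_t$ smeared with
$\chi$ in both arguments, and let $r_t=g_t-\tilde g_t$. In the deformed
configuration
\begin{equation}
2F=D(\Phi_{t*}\tilde\sigma_t)-\sum_i\tilde g_t(x_i,x_i)
+\iint_{x\ne y}r_t\,d\sigma_t\,d\sigma_t,\label{three}
\end{equation}
where $\Phi_{t*}$ transports charge with the flow. We bound the second
derivative of each term.

For the first term, let $\mathcal E_t$ be the electric field of
$\tilde\sigma_t$. Since the flow preserves volume, the field
$(M_t\mathcal E_t)\circ\Phi_t^{-1}$ has divergence
$4\pi\Phi_{t*}\tilde\sigma_t$. The electrostatic field has the least
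energy among fields of a given divergence. Therefore
$4\pi D(\Phi_{t*}\tilde\sigma_t)\le\|M_t\mathcal E_t\|_2^2$, with equality
at $t=0$, and the same inequality holds between the second derivatives at
$t=0$. Smearing does not increase $D$, so the second derivative of the
first term is at most
\begin{equation}
C\big[\xi^2D(\tilde\sigma)+D(\dot b)
+D(\tilde\sigma)^{1/2}D(\ddot b)^{1/2}\big]
\lesssim\xi^2D(\tilde\sigma)+1/R.\label{first}
\end{equation}

For the other two terms, take $j=0,1,2$ and $t=0$, and let $r$ be the
separation of the two points. Then $|\partial_t^jg_t|\lesssim\xi^j/r$, so
the second term of Eq.~(\ref{three}) contributes $O(\xi^2N)$. The second
spatial derivatives of $\partial_t^jg_t$ are
$\lesssim\xi^j(r^{-3}+w^{-1}r^{-2})\lesssim\xi^j(r^{-3}+w^{-3})$. We use
the first estimate for $r\le4$. For $r>4$ we use the second, together with
the fact that $\chi$ has zero first moment. Since $w^3\gtrsim N$, this
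gives
\begin{equation}
|\partial_t^jr_t|\lesssim\xi^j\,[\lambda(r)+1/N].
\end{equation}
Now $\lambda$ is integrable over the plane, $\mu$ is bounded, and
$|\sigma|$ has mass $2N$. The third term therefore contributes at most
\begin{equation}
C\xi^2(N+\Lambda)+CN\big(\xi\|\dot b\|_\infty+\|\ddot b\|_\infty
+\|\dot b\|_\infty^2\big)\lesssim\xi^2(N+\Lambda)+J^3/R^2.\label{third}
\end{equation}
Averaging Eqs.~(\ref{first}) and (\ref{third}) with the help of
Eq.~(\ref{apriori}), and using $\xi^2N\lesssim1/R$, proves
Eq.~(\ref{cost}).

Because $q$ is a quadratic form in $f$, averaging Eq.~(\ref{cost}) over
the signs gives $\sum_{I,a}q(f_I^a)\le C/R$. Fix $1\le n\le J$ and keep
the $n$ annuli with the smallest $\sum_aq(f_I^a)$. Their total is at most
$Cn/JR$. For $\alpha\in\mathbb R^{2n}$ define, with these annuli,
\[
f_\alpha=\sum_{I,a}\alpha_I^af_I^a,\qquad U(\alpha)=e^{-iP_{f_\alpha}}.
\]
We draw $\alpha$ uniformly from $[-2,2]^{2n}$ and denote the average by
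$\mathbb E$.

In the Taylor expansion of $e_{f_\alpha}(1)$ about $t=0$, the linear term
averages to zero and the quadratic term to at most $Cn/JR$. For the
remainder a crude bound is enough. For $|t|\le1$, the third derivative of
the kinetic energy is $O(\xi^3N)$. That of each $g_t$ is $O(\xi^3g)$, and
that of $V(\Phi_tx)$ is $O(\xi^3w)$. By Eq.~(\ref{apriori}) the total is
$O(\xi^3R^3)=O(R^{-3/2})$. Thus
\begin{equation}
\mathbb E\,\langle U(\alpha)^\dagger(H-E_0)U(\alpha)\rangle
\le C_1\,nR^{-6/5}.\label{mean}
\end{equation}

The third part of the proof shows that the $U(\alpha)$ act on $\Psi_0$
almost as the displacement operators of $n$ oscillators. Define
\[
Z_I=P_{h_I}-1=\int h_I\,d\sigma+\sum_i\nabla^\perp h_I(x_i)\cdot\pi_i .
\]
We first show that
\begin{equation}
\sum_I\|Z_I\Psi_0\|^2\lesssim J^4/R\le1/J.\label{fluct}
\end{equation}
The $h_I$ have disjoint supports, so by the Schwarz inequality the
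momentum terms contribute
$\lesssim(J/R)^6N\langle K\rangle\lesssim J^6/R^2$. To treat
$\int h_I\,d\sigma$, extend $h_I$ to $\hat h_I=h_I(x)\eta(z/w)$, where
$\eta$ is a smooth cutoff equal to 1 near the origin. Replacing
$\int h_I\,d\sigma$ by $\int\hat h_I\,d\tilde\sigma$ introduces errors
whose absolute values sum to $O(NJ^3/R^3)$. Their squares therefore sum to
$O(J^6/R^2)$. Gauss's law gives
$\int\hat h_I\,d\tilde\sigma=-\int\nabla\hat h_I\cdot\mathcal E_0/4\pi$,
and $\|\nabla\hat h_I\|_2^2\lesssim J^4/R^3$. Since the supports are
disjoint,
\[
\sum_I\Big|\int\hat h_I\,d\tilde\sigma\Big|^2
\lesssim J^4R^{-3}D(\tilde\sigma).
\]
Equation (\ref{fluct}) now follows from Eq.~(\ref{apriori}) and
$J^2\le R$.

Let $s=50\sqrt n$, and let
$\gamma(\beta)=\prod_{I,a}s^{-1/2}\cos(\pi\beta_I^a/2s)$ on
$[-s,s]^{2n}$, with $\gamma=0$ elsewhere. Then $\|\gamma\|_2=1$. Since
$|\alpha|^2\le8n$,
\begin{equation}
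\|\gamma(\cdot+\alpha)-\gamma\|_2\le\|\alpha\cdot\nabla\gamma\|_2
=\pi|\alpha|/2s<1/10.\label{window}
\end{equation}
Draw $\beta$ with density $\gamma^2$, independently of $\alpha$. We have
$\{f_\beta,f_\alpha\}=\sum_I\varpi_Ih_I$, with
$\varpi_I=\beta_I^1\alpha_I^2-\beta_I^2\alpha_I^1$. Write
$\varpi(\beta,\alpha)=\sum_I\varpi_I$. The $\varpi_I$ are independent,
with zero mean and variance $O(n)$, so Eq.~(\ref{fluct}) gives
\begin{equation}
\mathbb E\,\big\|[P_{\{f_\beta,f_\alpha\}}-\varpi(\beta,\alpha)]
\Psi_0\big\|^2\lesssim n/J.\label{ccr}
\end{equation}

To exponentiate this, set
$Y(t)=U(t\alpha+t\beta)^\dagger U(t\beta)U(t\alpha)$. By
Eq.~(\ref{algebra}),
\[
\frac{dY}{dt}=iYP_{\psi_t},\qquad
\psi_t=(f_\alpha\circ\Phi_t^{f_\beta}-f_\alpha)\circ\Phi_t^{f_\alpha}.
\]
For $0\le t\le1$, the difference $\psi_t-t\{f_\beta,f_\alpha\}$ is an
integral of the double brackets $\{f_\beta,\{f_\beta,f_\alpha\}\}$ and
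$\{f_\alpha,\{f_\beta,f_\alpha\}\}$ along the flows. By
Eq.~(\ref{modes}), it and its gradient are $O(s^2J^{3/2}w^{-4})$.
Equation (\ref{apriori}) implies
$\|P_\psi\Psi_0\|\lesssim N(\|\psi\|_\infty+\|\nabla\psi\|_\infty)$ for
any $\psi$. The difference therefore contributes
$O(J^{13/2}R^{-2})=O(R^{-7/10})$. Integrating the derivative of
$e^{-i\varpi t^2/2}Y(t)\Psi_0$ and using Eq.~(\ref{ccr}), we obtain
\begin{equation}
\mathbb E\,\big\|[U(\beta)U(\alpha)
-e^{i\varpi(\beta,\alpha)/2}U(\alpha+\beta)]\Psi_0\big\|^2
\lesssim n/J+R^{-7/5}.\label{weyl}
\end{equation}
The left side is below $1/100$ if $N$ is large and $n\le c_1J$, for a
small constant $c_1>0$.

It remains to count states. We pass from the approximate relation
(\ref{weyl}) to an exact one by averaging, as Gowers and Hatami
\cite{gowers} do for finite groups. Let $\mathcal H$ be the Hilbert space
of the sector. Define an isometry
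$\mathcal V:\mathcal H\to L^2(\mathbb R^{2n};\mathcal H)$, and unitaries
$\Pi(\alpha)$ on the latter space, by
\[
(\mathcal V\Psi)(\beta)=\gamma(\beta)U(\beta)\Psi,\qquad
(\Pi(\alpha)\Xi)(\beta)=e^{i\varpi(\beta,\alpha)/2}\,\Xi(\beta+\alpha).
\]
Equations (\ref{window}) and (\ref{weyl}) say that
$\mathcal VU(\alpha)\Psi_0$ and $\Pi(\alpha)\mathcal V\Psi_0$ differ by at
most $2/10$ in root mean square over $\alpha$.

The $\Pi(\alpha)$ obey the Weyl relation
$\Pi(\alpha)\Pi(\alpha')=e^{i\varpi(\alpha,\alpha')/2}\Pi(\alpha+\alpha')$
exactly. By the Stone--von Neumann theorem \cite{folland}, they form a
multiple of the representation $\Pi_0$ of $n$ oscillators. Moyal's
identity \cite{folland} states that
$\int|{\rm Tr}\,\Pi_0(\alpha)O|^2d\alpha=(2\pi)^n\,{\rm Tr}\,O^\dagger O$.
For unit vectors $\Theta$ and $\Xi$, take $O$ to be the partial trace of
$|\Xi\rangle\langle\Theta|$ over the multiplicity space. Its trace norm is
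at most 1, so
\begin{equation}
\mathbb E\,|\langle\Theta|\Pi(\alpha)|\Xi\rangle|^2
\le(2\pi)^n/4^{2n}=(\pi/8)^n.\label{moyal}
\end{equation}

Let $\mathcal P$ project on the levels with
$E-E_0\le100\,C_1nR^{-6/5}$, and let $d$ be its rank. By
Eq.~(\ref{mean}), the root mean square of $\|\mathcal PU(\alpha)\Psi_0\|$
is at least $9/10$. The component of $\Pi(\alpha)\mathcal V\Psi_0$ in the
$d$-dimensional space $\mathcal{VPH}$ then has root mean square norm at
least $7/10$. Summing Eq.~(\ref{moyal}) over an orthonormal basis of that
space gives
\[
d\ge0.49\,(8/\pi)^n>2^{n-1}.
\]
Hence $E_k-E_0\le100\,C_1nR^{-6/5}$ whenever $k\le2^{n-1}$ and
$n\le c_1J$. Taking $n=1+\lceil\log_2k\rceil$ completes the proof of
Eq.~(\ref{main}).

We now ask whether the uniform spin rotation could produce the cross-over
seen in Ref.~\cite{klein}. Suppose that the only levels that take part are
the GS multiplets on the two sides of a peak, with spins $S$ and
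$S-\frac12$. We assume sequential tunneling to Fermi-liquid leads, with
amplitudes independent of spin and energy. Let $y\ge0$ be the Zeeman
energy divided by $k_BT$. The Boltzmann weights of the two multiplets are
$p_m=e^{ym-\delta}$ and $p'_m=e^{ym}$, with sums $Z$ and $Z'$, where
$\delta$ is tuned by the gate. The standard rate-equation formula
\cite{beenakker}, with the known Clebsch-Gordan weights \cite{weinmann},
is
\begin{equation}
G=\frac{e^2}h\frac{\Gamma}{k_BT}\,\mathcal G,\qquad
\mathcal G=\frac1{Z+Z'}\sum_{m,\pm}\frac{S\pm m}{2S}\,
\frac{p_m\,p'_{m\mp1/2}}{p_m+p'_{m\mp1/2}} .
\end{equation}
Here $\Gamma$ is the coupling of the transition between the two fully
aligned states.

Put $t=Z/Z'$, $t_\pm=e^{-\delta\pm y/2}$,
$a_\pm=\sum_m(S\pm m)p_m/(2SZ)$, and $c_S=1+1/(2S)$. Summing the weights
gives
\[
\mathcal G=\frac t{1+t}\sum_\pm\frac{a_\pm}{1+t_\pm},\qquad
\sum_\pm a_\pm=1,\qquad\sum_\pm\frac{a_\pm}{t_\pm}=\frac{c_S}t .
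\]
Since $1/(1+t_\pm)$ is a concave function of $1/t_\pm$, Jensen's
inequality yields
\[
\mathcal G\le\frac{c_St}{(1+t)(c_S+t)}
\le\frac{c_S}{(1+\sqrt{c_S})^2}\le\frac{\sqrt{c_S}}4 .
\]
On the other hand, $Z=e^{-\delta}(e^{y/2}Z'+e^{-yS})$ shows that
$t\ge t_+\ge t_-$. Hence $\mathcal G\ge t/(1+t)^2$, which equals $1/4$
when the gate is tuned to $t=1$. At every temperature and Zeeman energy,
therefore, the peak height obeys
\begin{equation}
1\le\frac{4hk_BT\,G_{max}}{e^2\Gamma}\le1+\frac1{4S}.\label{larmor}
\end{equation}
For a polarized droplet of 27 electrons, $TG_{max}$ is constant to within
$2\%$, and for any $S\ge5$ to within $5\%$. A temperature-independent
$G_{max}$ requires $TG_{max}$ to grow in proportion to $T$. Under the
stated tunneling assumptions, the observed cross-over must therefore
involve levels outside the two GS multiplets.

Earlier work on the low-lying levels falls into two groups. The first is
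microscopic. It includes HF \cite{chamon}, magnetoexcitons and spin
textures of the maximum density droplet \cite{oaknin}, and exact
diagonalization \cite{wensauer}, which rely on trial states or on small
$N$. Sum rules have been applied to the multipole modes of dots
\cite{lipparini} and are evaluated there with an approximate GS. The
strongest bound that we know for the exact GS at fixed spin comes from
Kohn's theorem \cite{kohn}. It is restricted to a parabolic well, and it
gives $E_k-E_0\le k\omega_-$, of order $kN^{-1/2}$. Equation (\ref{main})
improves the power of $N$, replaces $k$ by its logarithm over the stated
range, and needs neither parabolic nor circular confinement.

The second group is hydrodynamic. Nazin and Shikin \cite{nazin} and
Aleiner and Glazman \cite{aleiner} found that a smooth density profile
supports acoustic edge modes, which become slower as the number of nodes
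increases. These modes are the physical origin of our deformations.
Elastic corrections to edge modes were studied in Ref.~\cite{damico}. Such
theories presuppose a continuum description, and so do not establish how
many modes survive in the many-body spectrum. The proof above supplies at
least of order $N^{1/10}$ independent oscillators, whether the GS is
liquid or crystalline. Our variational use of a collective operator is in
the spirit of the single-mode approximation \cite{gmp}. The bound on the
second variation of $F$ is a commutator estimate of the type developed by
Serfaty and collaborators \cite{serfaty}, rederived here in the form that
we need.

The main result has limits. Equation (\ref{main}) is an upper bound, and
we do not claim that its exponents are optimal. We have not evaluated its
constants, so it gives no number for $N\approx30$. In particular it does
not conflict with a sizable charge gap in a small maximum density droplet,
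a state that is expected to disappear for $N$ of order 100
\cite{ferconi}. Nor does it determine how strongly the low-lying levels
couple to the leads. Equation (\ref{larmor}), in contrast, holds at any
size.

In summary, the gap of a large droplet at fixed spin is at most of order
$N^{-3/5}$, away from the critical fields as well as near them, and its
average level spacing below the Kohn energy is smaller than any power of
$1/N$. The density gradient alone forces this behavior. In small droplets,
with spin-independent tunneling, the uniform spin rotation cannot set the
measured $\Delta\epsilon$, which leaves charge modes and nonuniform spin
textures as the candidates.

\end{document}
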